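\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Vol{{\rm Vol}}
\def\Cov{{\rm Cov}}
\def\Sp{{\rm Sp}}

\begin{document}
\title{Gaussian Vectors, Symplectic Capacities and Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it {\bf Abstract:} We give a short elementary proof of the
theorem of Artstein-Avidan, Milman and Ostrover that Viterbo's
volume--capacity inequality holds for all convex bodies up to a universal
constant. Neither the $M$-ellipsoid nor the reverse Santal\'o inequality is
used, and the latter comes out as a corollary.}

\section{Short Introduction}

Artstein-Avidan, Milman and Ostrover \cite{AMO} proved that there is a
universal constant $A_0$ such that
\[
\frac{c(K)}{c(B^{2n})}\le A_0\left(\frac{\Vol(K)}{\Vol(B^{2n})}\right)^{1/n}
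\]
for every convex body $K\subset\R^{2n}$ and every symplectic capacity $c$,
and that linear symplectic maps suffice to obtain this bound. Their proof
rests on Milman's reverse Brunn--Minkowski inequality. The purpose of this
note is to prove the theorem from scratch.

The idea is to grow a Gaussian vector inside the body, starting from a very
small one. If the capacity is large, the nearest-point projection onto the
body provides directions, at least half of them, in which the variance can be
increased at little cost. Up to a linear symplectic map, this doubles the
variance in \emph{all} directions. We repeat the step, and the costs form a
geometric series. Besides linear algebra and calculus, the proof uses only
Jensen's inequality and the Hermite expansion.

\medskip
\noindent{\bf Notations:} Throughout, $N=2n$ and $\R^N={\mathbb C}^n$, with
coordinates $(x_1,y_1,\dots,x_n,y_n)$, Euclidean norm $|\cdot|$ and unit ball
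$B^{2n}$. Multiplication by $i$ is regarded as a real matrix, so that
$i^T=i^{-1}=-i$. Convex bodies contain the origin in their interior, as in
\cite{AMO}, and without loss of generality they are closed. For a symmetric
convex body $L$ we write $\|\cdot\|_L$ for the norm with unit ball $L$,
$h_L(u)=\max_{x\in L}\langle x,u\rangle$ for the support function, and
$L^\circ=\{h_L\le1\}$ for the polar body. All Gaussian vectors are centered,
and $G$ is a standard one in $\R^N$. Symmetric matrices are ordered as
quadratic forms.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{symp} states the theorem
and compares our proof with earlier ones. Section~\ref{gauss} proves two
standard facts about Gaussian vectors, and Section~\ref{main} proves the
theorem. In Section~\ref{santalo} we read off the reverse Santal\'o
inequality.

\section{Symplectic background and the main result}\label{symp}

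The standard symplectic form is $\omega(u,v)=\langle iu,v\rangle$. The linear
maps preserving it form the group $\Sp(2n)=\{S: S^TiS=i\}$. Such a map
preserves volume and satisfies $S^{-1}i=iS^T$, and its transpose is again
symplectic.

\begin{definition}
The linearized cylindrical capacity of $U\subset\R^{2n}$ is
\[
c^Z_{lin}(U)=\inf\bigl\{\pi r^2:\ SU\subset\{x_1^2+y_1^2<r^2\}
\text{ for some }S\in\Sp(2n)\bigr\}.
\]
\end{definition}

A symplectic capacity $c$ is monotone under inclusion, is invariant under
symplectic maps, and equals $\pi r^2$ on the ball and on the cylinder of
radius $r$. Hence $c\le c^Z_{lin}$ and $c(B^{2n})=\pi$.

Viterbo \cite{V} proved the inequality of the introduction with a factor of
order $n$ in place of $A_0$, and conjectured that the factor can be taken to
be $1$. Artstein-Avidan and Ostrover \cite{AO} lowered it to order
$(\log 2n)^2$. The conjecture itself was disproved by Haim-Kislev and Ostrover
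\cite{HO}. The statement we prove is the main theorem of \cite{AMO}, with an
explicit constant.

\begin{theorem}[Artstein-Avidan, Milman, Ostrover]\label{TMT}
For every $n$ and every convex body $K\subset\R^{2n}$,
\[
\frac{c^Z_{lin}(K)}{\pi}\le
A_0\left(\frac{\Vol(K)}{\Vol(B^{2n})}\right)^{1/n},
\qquad\text{where } A_0=2^{13}e^2 .
\]
\end{theorem}

Gluskin and Ostrover \cite{GO} showed that for a symmetric convex body $L$
the capacity $c^Z_{lin}(L)$ is comparable to
$1/\max_{u,v\in L^\circ}\omega(u,v)$. The easy half of this, reproved in
Lemma~\ref{cyl}, reduces the theorem to a lower bound on the volume of a body
which contains a multiple of $iL^\circ$; see also Berezovik and Karasev
\cite{BK}. Such a bound follows at once from the reverse Santal\'o inequality
of Bourgain and Milman \cite{BM}. Conversely, Theorem~\ref{TMT} implies that
inequality \cite{AKO}. So quoting it would only move the difficulty, and a
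proof of Theorem~\ref{TMT} has to be compared with the proofs of the reverse
Santal\'o inequality.

The first of these \cite{BM,M} rely on the local theory of Banach spaces.
Kuperberg \cite{Ku} uses Gauss linking integrals, and Nazarov \cite{N} uses
H\"ormander's $\bar\partial$-estimate. Giannopoulos, Paouris and Vritsiou
\cite{GPV} use the isotropic position, covering estimates and Klartag's
perturbation argument. One may also start from the slicing theorem, whose
short proof by Kipp and E.~Milman \cite{KM} uses optimal transport and its
regularity theory. The sharp inequalities conjectured by Mahler are the
subject of recent preprints of OpenAI \cite{O1,O2}. The simplest earlier proof
we know is Berndtsson's version \cite{Be} of Kuperberg's. It pulls the volume
product back to a submanifold of ${\mathbb C}^n\times{\mathbb C}^n$, bounds it
below by the integral of a closed complex form, deforms this unbounded contour
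by Stokes' theorem, and then removes smoothness and growth assumptions by
approximation.

The proof below needs no complex analysis, differential forms, covering
estimates or transport, and not even the Brunn--Minkowski inequality. It
applies to the body as given, without smoothing. The price is the constant:
the route through \cite{Be} gives $A_0=64$.

Several ingredients are borrowed. Lemma~\ref{shift} is a form of Borell's
shift inequality \cite{Bo}, a usual tool in small ball estimates \cite{KL}.
Lemma~\ref{lin} is a crude form of the device behind Pisier's $K$-convexity
estimate \cite{P}. The splitting of a vector by a nearest-point projection is
Moreau's \cite{Mo}. It is applied to Gaussian vectors, together with Hermite
expansions, in \cite{O2}, where it feeds a fixed point argument and delicate
Jacobian estimates. Iteration with summable losses is in the spirit of
Milman's isomorphic symmetrization \cite{M}, and the passage to $K-K$ is taken
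from \cite{AMO}. What we believe to be new is the doubling step,
Lemmas~\ref{map} and~\ref{double}.

\section{Gaussian background: shifts and linear parts}\label{gauss}

In this section $\|\cdot\|$ is any norm on $\R^N$, and the symplectic
structure plays no role. The first lemma says that $\E e^{-\|Z\|}$ tolerates
two kinds of shifts of a Gaussian vector $Z$: those which are small in the
norm, and those which are small in the Euclidean sense.

\begin{lemma}\label{shift}
Let $Z$ be a Gaussian vector with $\Cov(Z)\ge tI$, where $t>0$. Then for all
$x,y\in\R^N$,
\[
\E e^{-\|Z+x+y\|}\ge e^{-\|x\|-|y|^2/(2t)}\,\E e^{-\|Z\|}.
\]
\end{lemma}

\noindent{\bf Proof.} By the triangle inequality we may assume $x=0$. Let
$\Sigma=\Cov(Z)$. The density $f$ of $Z$ satisfies
\[
\frac{f(z-y)+f(z+y)}2
=f(z)\,e^{-\langle\Sigma^{-1}y,y\rangle/2}\cosh\langle\Sigma^{-1}y,z\rangle
\ge f(z)\,e^{-|y|^2/(2t)}.
\]
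Integrate against $e^{-\|z\|}$, and note that $\|Z+y\|$ and $\|Z-y\|$ have the
same distribution. \hfill$\square$

\medskip
The \emph{linear part} of a map $F:\R^N\to\R^N$ is the matrix
$\E[F(G)G^T]$. The second lemma writes it as a sum of shifts of these two
kinds.

\begin{lemma}\label{lin}
Suppose that $\E F(G)=0$ and $\E|F(G)|^2<\infty$, and let $A$ be the linear
part of $F$. For every $0<\rho\le1$ there are functions $X,Y$ of $G$ such that
\[
AG=X+Y,\qquad \E\|X\|\le\rho^{-1}\,\E\|F(G)\|,\qquad
\E|Y|^2\le\rho^2\,\E|F(G)|^2 .
\]
\end{lemma}

\noindent{\bf Proof.} Expand the coordinates of $F$ in Hermite polynomials,
and let $F_k$ collect the terms of degree $k$. The sum $F=\sum_kF_k$ is
orthogonal in $L^2$ of the Gaussian measure, $F_0=0$ and $F_1(x)=Ax$. Let $G'$
be an independent copy of $G$. Mehler's formula (see e.g.\
\cite[Chapter 11]{OD}) states that
\[
\E F\bigl(\rho x+\sqrt{1-\rho^2}\,G'\bigr)=\sum_k\rho^kF_k(x).
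\]
Let $X$ be $\rho^{-1}$ times this function, evaluated at $x=G$. Since
$\rho G+\sqrt{1-\rho^2}\,G'$ is a standard Gaussian vector, Jensen's
inequality gives the bound on $X$. The remainder is
$Y=-\sum_{k\ge2}\rho^{k-1}F_k(G)$, and orthogonality gives the bound on $Y$.
\hfill$\square$

\section{Proof of the Main Result}\label{main}

Call a symmetric convex body $L\subset\R^N$ \emph{wide} if
$\omega(u,v)\le N$ for all $u,v\in L^\circ$, or equivalently if
\[
\|iu\|_L\le N\,h_L(u)\qquad\text{for all }u\in\R^N .
\]
If $L$ is wide and $S\in\Sp(2n)$, then $SL$ is wide, because
$\|iu\|_{SL}=\|iS^Tu\|_L$ and $h_{SL}(u)=h_L(S^Tu)$. The heart of the matter
is the following estimate.

\begin{theorem}\label{wide}
Every wide body $L\subset\R^{2n}$ satisfies
\[
\left(\frac{\Vol(L)}{\Vol(B^{2n})}\right)^{1/n}\ge\frac1{2^9e^2\,n}.
\]
\end{theorem}

We begin by finding the directions in which a Gaussian vector can grow.

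\begin{lemma}\label{map}
If $L$ is wide, there is an odd continuous map $F:\R^N\to\R^N$ with
\[
\E\|F(G)\|_L\le N,\qquad \E|F(G)|^2\le 2N,
\]
whose linear part is $I+R$, where $R$ is symmetric and $Ri=-iR$.
\end{lemma}

\noindent{\bf Proof.} Let $p=p(x)$ be the point of $nL$ nearest to $x$, and
let $q=q(x)=x-p(x)$. Both maps are odd and continuous. Since
$\langle q,y-p\rangle\le0$ for all $y\in nL$, we have
\[
0\le n\,h_L(q)=\langle p,q\rangle\le\tfrac14|p+q|^2=\tfrac14|x|^2 .
\]
As $L$ is wide and $N=2n$, it follows that
\[
\|p\|_L\le n,\qquad \|iq\|_L\le\tfrac12|x|^2,\qquad |p|^2+|q|^2\le|x|^2 .
\]
Define
\[
F(x)=p(x)-iq(ix)=x+p(x)+ip(ix).
\]
The vector $iG$ has the same distribution as $G$. Therefore the first
expression for $F$ gives $\E\|F(G)\|_L\le n+\frac12\E|G|^2=N$ and
$\E|F(G)|^2\le2\E|p(G)|^2+2\E|q(G)|^2\le2N$.

Let $M$ be the linear part of $p$. By the second expression, the linear part
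of $F$ is $I+R$ with $R=M+iMi$, and $Ri=Mi-iM=-iR$. Finally, $q$ is the
gradient of $\psi=\frac12{\rm dist}(\cdot,nL)^2$, so integration by parts
gives $\E[q_j(G)G_k]=\E[\psi(G)(G_jG_k-\delta_{jk})]$. Thus $I-M$ is
symmetric, and so is $R$. \hfill$\square$

\begin{lemma}\label{double}
Let $L$ be wide, let $0<t\le1$, and let $Z$ be a Gaussian vector with
$\Cov(Z)\ge tI$. Then there are a linear symplectic image $L'$ of $L$ and a
Gaussian vector $Z'$ with $\Cov(Z')\ge2tI$ such that
\[
\E e^{-\|Z'\|_{L'}}\ge e^{-2Nt^{1/3}}\,\E e^{-\|Z\|_L}.
\]
\end{lemma}

\noindent{\bf Proof.} Take $F$ and $R$ from Lemma~\ref{map}, take $G$
independent of $Z$, and set
\[
W=Z+\sqrt t\,(I+R)G .
\]
Write $(I+R)G=X+Y$ as in Lemma~\ref{lin}, with $\rho=t^{1/6}$. Then
\[
\E\bigl(\sqrt t\,\|X\|_L+\tfrac12|Y|^2\bigr)
\le N\sqrt t/\rho+N\rho^2=2Nt^{1/3}.
\]
Applying Lemma~\ref{shift} conditionally on $G$, and then Jensen's inequality,
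we get
\[
\E e^{-\|W\|_L}\ge\E e^{-\sqrt t\|X\|_L-|Y|^2/2}\cdot\E e^{-\|Z\|_L}
\ge e^{-2Nt^{1/3}}\,\E e^{-\|Z\|_L}.
\]

Next, $\Cov(W)\ge t\,w(R)$, where $w(\lambda)=1+(1+\lambda)^2$. Put
$s(\lambda)=(w(\lambda)/w(-\lambda))^{1/4}$. Since
$w(\lambda)w(-\lambda)=4+\lambda^4\ge4$, we have
\[
s(\lambda)s(-\lambda)=1,\qquad w(\lambda)\ge2s(\lambda)^2
\qquad(\lambda\in\R).
\]
Consider the symmetric matrix $S=s(R)$. Multiplication by $i$ sends the
$\lambda$-eigenspace of $R$ to the $(-\lambda)$-eigenspace, so the first
relation gives $SiS=i$, that is, $S\in\Sp(2n)$. The second gives
$\Cov(W)\ge2tS^2$. Take $Z'=S^{-1}W$ and $L'=S^{-1}L$, so that
$\Cov(Z')\ge 2tI$ and $\|Z'\|_{L'}=\|W\|_L$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{wide}.} Let $\tau=2^{-9}$ and $m\ge1$.
Start from $Z=\sqrt{2^{-m}\tau}\,G$ and apply Lemma~\ref{double} successively
with $t=2^{-m}\tau,\dots,\tau/4,\tau/2$. The losses in the exponent add up to
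less than
\[
2N\tau^{1/3}\sum_{k\ge1}2^{-k/3}=\frac{N}{4(2^{1/3}-1)}<N .
\]
We arrive at a body $L'$ with the same volume as $L$ and a Gaussian vector
$Z'$ with $\Cov(Z')\ge\tau I$. The density of $Z'$ is at most
$(2\pi\tau)^{-n}$, and so
\[
e^{-N}\,\E e^{-\sqrt{2^{-m}\tau}\,\|G\|_L}\le\E e^{-\|Z'\|_{L'}}
\le\frac1{(2\pi\tau)^n}\int_{\R^N}e^{-\|x\|_{L'}}dx
=\frac{N!\,\Vol(L)}{(2\pi\tau)^n}.
\]
As $m\to\infty$ the left side tends to $e^{-2n}$. Since $N!\le(2n)^n\,n!$ and
$\Vol(B^{2n})=\pi^n/n!$, this gives
$\Vol(L)\ge(\tau e^{-2}/n)^n\,\Vol(B^{2n})$. \hfill$\square$

\medskip
Two known facts remain, and we include their proofs. The first is the easy
half of the estimate in \cite{GO}.

\begin{lemma}\label{cyl}
Every symmetric convex body in $\R^{2n}$ has a dilate $L$ which is wide and
satisfies $c^Z_{lin}(L)\le\pi/n$.
\end{lemma}

\noindent{\bf Proof.} Choose the dilate for which the maximum of $\omega$ on
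$L^\circ\times L^\circ$ equals $N$, and let it be attained at $(u,v)$. The
pair $u/\sqrt N$, $v/\sqrt N$ extends to a symplectic basis, so these vectors
are the first two columns of some $S\in\Sp(2n)$. For $x\in L$, the first two
coordinates of $S^Tx$ are $\langle x,u\rangle/\sqrt N$ and
$\langle x,v\rangle/\sqrt N$. The sum of their squares is at most $2/N=1/n$.
\hfill$\square$

\medskip
The second is a weak form of the Rogers--Shephard inequality \cite{RS}: every
convex body $K\subset\R^N$ satisfies
\begin{equation}\label{diff}
\Vol(K-K)\le4^N\,\Vol(K).
\end{equation}
Indeed, if $x=(a-b)/2$ with $a,b\in K$, then $K\cap(K+x)$ contains $(K+a)/2$.
Hence
\[
\Vol(K)^2=\int_{\R^N}\Vol\bigl(K\cap(K+x)\bigr)\,dx
\ge2^{-N}\Vol(K-K)\cdot2^{-N}\Vol(K).
\]

\medskip
\noindent{\bf Proof of Theorem \ref{TMT}.} Let $L$ be the dilate of $K-K$
given by Lemma~\ref{cyl}. By Theorem~\ref{wide},
\[
\frac{c^Z_{lin}(L)}\pi\le\frac1n
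\le2^9e^2\left(\frac{\Vol(L)}{\Vol(B^{2n})}\right)^{1/n}.
\]
The two outer terms scale in the same way under dilation, so the inequality
between them holds for $K-K$ as well. Now $K\subset K-K$, and
$\Vol(K-K)^{1/n}\le16\,\Vol(K)^{1/n}$ by (\ref{diff}). The theorem follows.
\hfill$\square$

\section{Reverse Santal\'o}\label{santalo}

Applied to the product of a body and its polar, as in \cite{AKO},
Theorem~\ref{wide} also gives an elementary proof of the inequality of
\cite{BM}.

\begin{theorem}[Bourgain, Milman]
Every symmetric convex body $P\subset\R^n$ satisfies
\[
\Vol(P)\,\Vol(P^\circ)\ge\frac1{n!}\left(\frac{\pi}{2^8e^2}\right)^n .
\]
\end{theorem}

\noindent{\bf Proof.} Let $Q=\{x+iy: x\in P,\ y\in P^\circ\}$. For $u=x+iy$
with $x,y\in\R^n$,
\[
\|iu\|_Q=\max(\|y\|_P,\|x\|_{P^\circ})\le\|y\|_P+\|x\|_{P^\circ}=h_Q(u).
\]
Hence $Q/\sqrt{2n}$ is wide. Its volume is $(2n)^{-n}\Vol(P)\Vol(P^\circ)$,
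and Theorem~\ref{wide} gives the claim. \hfill$\square$

\end{document}
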